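\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand\R{{\mathbb R}}
\newcommand\Sp{{\mathbb S}}
\newcommand\E{{\mathbb E}}
\newcommand\PP{{\mathbb P}}
\newcommand\eps{\varepsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\one{{\mathbf 1}}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defin}[theo]{Definition}

\title[A heavy particle in a cooling granular gas]{Phase transition and sharp
relaxation rate for a heavy particle in a freely cooling granular gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the linear Boltzmann equation for a heavy sphere immersed in a freely
cooling gas of inelastic hard spheres. Santos and Dufty predicted in 2001 that
its self-similar state undergoes a phase transition as the mass ratio tends to
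zero. We prove this prediction. The velocity distribution is asymptotically
Maxwellian below an explicit threshold, has a quartic exponent in the critical
window, and concentrates on a sphere above it. We also find the exact asymptotics
of the spectral gap and of the diffusion coefficient in all regimes, with no
symmetry assumption on the data. Above the threshold, the trajectory converges to
a kinetic Brownian motion. The proof combines dissipativity in polynomially
weighted spaces with a regularization property obtained by coupling.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The model}
This paper concerns the long time behavior of a heavy particle, the
\emph{impurity}, in a cooling granular gas. In an elastic gas, equipartition of
energy makes such a particle much slower than its neighbors. Formal computations
indicate that in a granular gas this fails abruptly, as soon as the gas cools
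faster than friction can slow the impurity down. Our aim is to prove that this
transition occurs and to describe the dynamics on both sides of it.

For $h\in(0,1)$, the hard sphere collision operator $Q_h$ on $\R^3$ is defined by
$$
\int Q_h(f,g)\,\phi\,dv=\iint f(v_*)g(v)\,|u|\int_{\Sp^2}
\big[\phi\big(v+h(|u|\sigma-u)\big)-\phi(v)\big]\frac{d\sigma}{4\pi}\,dv_*\,dv,
$$
where $u=v-v_*$. A spatially homogeneous gas with restitution coefficient
$e\in(0,1)$ obeys $\partial_{t'}f=Q_{(1+e)/4}(f,f)$. A \emph{homogeneous cooling
state} is a solution of the form
$$
f(t',v)=(1+\tau t')^3\,G\big((1+\tau t')v\big),\qquad \tau>0 .
$$
The velocity distribution of the impurity solves the Boltzmann--Lorentz equation
$$
\partial_{t'}g=\omega\,Q_h(f,g),\qquad h=\frac{1+e_0}{2}\,\frac{\mu}{1+\mu}.
$$
Here $\mu$ is the mass of a grain divided by that of the impurity, $e_0$ is the
restitution coefficient of their collisions, and $\omega$ is the ratio of the
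impurity--grain and grain--grain cross sections. Multiplying velocities by
$1+\tau t'$ and using the time $t=\log(1+\tau t')$, we arrive at
\begin{equation}\label{eq:main}
\partial_tg=\mathcal Lg:=-\nabla\cdot(vg)+\frac\kappa h\,Q_h(G,g),
\qquad \kappa:=\frac{\omega h}{\tau}.
\end{equation}
Let $M_k:=\int|v|^kG\,dv$. The ratio of the cooling rate of the gas to the
friction felt by a slow impurity is
$$
\xi:=\frac{3}{4\kappa M_1},\qquad\text{and we set}\qquad \delta:=1-\frac1\xi .
$$

We let $h\to0$ under the following assumptions:
\begin{itemize}
\item $\xi$ stays in a fixed compact subset of $(0,\infty)$;
\item $G$ stays in a fixed set $\mathcal G$ of positive, radially symmetric
probability densities, which is compact in $L^1$ and bounded in $L^\infty$, and
on which every $M_k$, $k\ge0$, is bounded.
\end{itemize}
They cover the two physical situations of interest, by results of Mischler and
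Mouhot. First, for every $e\in(0,1)$ there is a positive radial profile $G$ in
the Schwartz class \cite{MM1}. Taking $\mathcal G=\{G\}$ and $\omega$ of order
$1/h$ describes a large impurity in a gas of arbitrary inelasticity. Second, with
$\tau=1-e$, the centered profile is unique for $e$ in some interval $[e_*,1)$ and
extends to a continuous path from $[e_*,1]$ into $W^{k,1}\cap L^1(e^{c|v|})$, for
every $k$, which ends at a Maxwellian \cite[Theorem 1.1]{MM2}. Taking this path
as $\mathcal G$ describes an impurity of fixed size in a gas with $1-e$ of order
$h$.

\subsection{Function spaces and notations}
We write $\la v\ra=(1+|v|^2)^{1/2}$, and $B_r$ for the centered ball of radius
$r$. For a signed measure $g$ and a weight $m$, we set
$$
g(\phi):=\int\phi\,dg,\qquad \|g\|_m:=\int m\,d|g|,\qquad \|g\|:=\int d|g| .
$$
Equation \eqref{eq:main} is the forward equation of a Markov process $V_t$, which
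follows $\dot V=V$ between collisions. Its semigroup on measures is denoted by
$S(t)$. Unless otherwise stated, the positive constants $c,C$ do not depend on
$h$, and $A\approx A'$ means $cA\le A'\le CA$.

By radial symmetry of $G$, we can define functions $a$ and $\beta$ by
$$
\int|u|\,u\,G(v_*)\,dv_*=a(|v|)\,v,\qquad \beta:=1-\kappa a .
$$
The mean drift of $V$ is $\beta(|v|)v$. We show in Lemma \ref{lem:kernel} that
$\beta$ decreases strictly from $\beta(0)=\delta$ to $-\infty$. We also introduce
the matrix
$$
\Theta(v):=\frac\kappa2\int|u|\Big(u\otimes u+\frac{|u|^2}3\,\mathrm{Id}\Big)G(v_*)\,dv_* .
$$
Its eigenvalues along $v$ and across $v$ are denoted by $\theta_\parallel(|v|)$
and $\theta_\perp(|v|)$. Both equal $M_3/(4\xi M_1)$ at the origin.

\subsection{Main results and known results}

\subsubsection{The phase transition}
\begin{defin}\label{def:regime}
A \emph{regime} is a sequence of parameters along which $h\to0$, $\xi$ converges,
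$G$ converges in $L^1$, and $\delta/\sqrt h\to p\in[-\infty,+\infty]$. It is
\emph{normal} {\rm(N)} if $p=-\infty$, \emph{critical} {\rm(C)} if $p\in\R$, and
\emph{ordered} {\rm(O)} if $p=+\infty$. We attach to it a speed $R$, a set $E$,
an operator $L_0$ on $E$ and its invariant probability $\pi$:
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
 &R&E&L_0&\pi\text{ proportional to}\\ \hline
{\rm(N)}&(h/|\delta|)^{1/2}&\R^3&\theta\Delta-y\cdot\nabla&e^{-|y|^2/2\theta}\\
{\rm(C)}&h^{1/4}&\R^3&\theta\Delta+(p-q|y|^2)\,y\cdot\nabla&
 e^{(2p|y|^2-q|y|^4)/4\theta}\\
{\rm(O)}&\text{the zero of }\beta&\Sp^2&\theta\Delta_{\Sp^2}&1
\end{array}
$$
Here $\theta:=\lim\theta_\perp(R)$ and $q:=\lim M_{-1}/(5M_1)$.
\end{defin}

Every sequence of parameters with $h\to0$ has a subsequence which is a regime. The
results below therefore include all the ways in which $\xi$ may approach $1$.

\begin{theo}\label{th:state}
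For $h$ small enough, \eqref{eq:main} has a unique stationary probability measure
$F$, and $F$ has a radially symmetric density. In every regime, the law of $v/R$
under $F$ converges to $\pi$, weakly and with all its moments. In the ordered
regime, moreover, the law of $R(|v|-R)/\sqrt h$ converges weakly to the centered
Gaussian with variance $\lim R\,\theta_\parallel(R)/|\beta'(R)|$.
\end{theo}

In particular, for fixed $G$ and $\xi$, as $h\to0$,
$$
\int|v|^2F\,dv\sim
\begin{cases}
\dfrac{3M_3}{4M_1}\,\dfrac h{1-\xi}&\text{if }\xi<1,\\[3mm]
\dfrac{\Gamma(5/4)}{\Gamma(3/4)}\Big(\dfrac{5M_3}{M_{-1}}\,h\Big)^{1/2}&\text{if }\xi=1,\\[3mm]
R^2,\quad\text{where }a(R)=\xi\,a(0),&\text{if }\xi>1 .
\end{cases}
$$
For $\xi>1$, the speed of the impurity thus remains comparable to that of the
grains, however heavy it is.

Brey, Dufty and Santos \cite{BDS} formally derived a Fokker--Planck equation for
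$\xi<1$. The transition was discovered by Santos and Dufty \cite{SD1,SD2}, who
obtained the stationary distributions in the three phases by truncating a
Kramers--Moyal expansion. To our knowledge, these predictions have not been
proved before. For the Maxwell model, whose moment equations are closed, related
transitions were found by Ben-Naim and Krapivsky \cite{BK}.

The closest rigorous results concern a gas which does not cool. The inelastic
linear Boltzmann equation with a fixed Maxwellian background has an explicit
Maxwellian equilibrium \cite{LT} and a spectral gap \cite{LMT}. In an elastic
gas, the Ornstein--Uhlenbeck limit of a heavy particle has been derived from
mechanics \cite{DGL,BGS}. In \eqref{eq:main}, neither $G$ nor $F$ is explicit,
and the process is not reversible.

\subsubsection{Relaxation and diffusion}
Let $\lambda_1>0$ be the spectral gap of $L_0$ in $L^2(\pi)$. It equals $1$ in
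(N) and $2\theta$ in (O). Given $k\ge2$, we define the spectral gap $\Lambda$ of
\eqref{eq:main} as the limit of $-t^{-1}\log\|S(t)\|$ as $t\to\infty$, where
$S(t)$ acts on measures of zero mass with the norm $\|\cdot\|_{\la v\ra^k}$. The
other results of the paper rest on the next one.

\begin{theo}\label{th:gap}
Consider any regime, $k\ge2$ and $0<\lambda<\lambda_1$. There is a constant $C$
such that, for $h$ small enough and every probability measure $g$,
\begin{equation}\label{eq:gap}
\forall\,t\ge0,\qquad \|S(t)g-F\|_{\la v/R\ra^k}
\le C\,e^{-\lambda ht/R^2}\,\|g-F\|_{\la v/R\ra^k}.
\end{equation}
The rate is sharp: $\Lambda\sim\lambda_1h/R^2$.
\end{theo}

The displacement of the impurity in the original variables is $X_t/\tau$, where
$X_t:=\int_0^tV_{t_1}\,dt_1$.

\begin{theo}\label{th:diff}
In any regime, if $V_0$ has law $F$, then $(V_{sR^2/h}/R)_{s\ge0}$ converges in
law to the stationary diffusion generated by $L_0$. For each small enough $h$
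there is $D>0$ such that $\E|X_t|^2=6Dt+O(1)$ as $t\to\infty$ whenever
$\E|V_0|^3<\infty$. As $h\to0$,
$$
D\sim D_0\,\frac{R^4}h,\qquad D_0:=\pi\big(y_1(-L_0)^{-1}y_1\big).
$$
One has $D_0=\theta$ in {\rm(N)} and $D_0=1/(6\theta)$ in {\rm(O)}.
\end{theo}

For fixed $\xi<1$, $\xi=1$ and $\xi>1$, the gap is thus of order $1$, $\sqrt h$
and $h$, and the diffusion coefficient is of order $h$, $1$ and $1/h$. In the
ordered regime, the rescaled trajectory $hR^{-3}X_{sR^2/h}$ converges to the
integral of a Brownian motion on the sphere, that is, to a kinetic Brownian
motion \cite{ABT}.

The expansion of \cite{SD2} treats isotropic distributions, so it does not
contain the slow rotation of the velocity. Velocity correlations are estimated
there by a Gaussian closure. Our theorems confirm the resulting powers of $h$ and
correct the constants. For instance, for a Maxwellian $G$ and $\xi>1$, formula
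(40) of \cite{SD2} gives the rate $\xi^2h/(\xi^2-1)$ in our units. The true rate
is $2\theta_\perp(R)h/R^2$, and its ratio to the former tends to $2/5$ as
$\xi\downarrow1$.

We record two consequences. The second one shows that $F$ also describes the
impurity in a gas which only tends to its cooling state. Such convergence of the
gas is proved in \cite{MM2} for weak inelasticity.

\begin{cor}\label{cor}
There is $h_0>0$ such that the following holds for $h\le h_0$ and all admissible
$G$ and $\xi$.

{\rm(i)} With $\varrho:=\delta_++h/(|\delta|+\sqrt h)$ and $k=2$, we have,
uniformly in $h$, $G$ and $\xi$,
$$
\int|v|^2F\,dv\approx\varrho,\qquad \Lambda\approx h/\varrho,\qquad D\approx\varrho^2/h .
$$

{\rm(ii)} Replace $G$ in \eqref{eq:main} by probability densities $f_t$ which are
bounded in $L^1(\la v\ra^5)$ and converge to $G$ in $L^1$. If $g_0$ is a
probability measure with a finite fourth moment, then the law $g_t$ of the
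impurity satisfies $\|g_t-F\|_{\la v\ra^2}\to0$.
\end{cor}

Let us describe the method. As in the semigroup approach to kinetic equations in
weighted $L^1$ spaces \cite{Mou,GMM,Tri}, we combine dissipativity at large
velocities with a local regularization property. Gaps which are uniform in a limit
from jumps to diffusion were obtained in this way in \cite{MT}. Two further
difficulties appear here. Near $\xi=1$, the two terms of $\mathcal L$ almost
cancel. In the ordered regime, the limit lives on a surface. We deal with the
first one by a coupling which only sees the total drift, and with the second one
by treating the speed and the direction on different time scales. The gap of $L_0$
is then transferred to $\mathcal L$ by a compactness argument in the spirit of
\cite{KL}. For this reason $h_0$ and the constant in \eqref{eq:gap} are not
explicit.

\section{The rescaled equation}

From now on we fix a regime, and limits are taken along it. Points, functions and
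initial laws may depend on $h$. Since a subsequence of a regime is a regime,
statements about arbitrary sequences of points give the corresponding uniform
statements.

\subsection{The collision kernel}
Let $j_v$ be the intensity of $z=|u|\sigma-u$, that is, the image of the measure
$|u|G(v_*)\,dv_*\,d\sigma/4\pi$. Averaging over $\sigma$ gives
\begin{equation}\label{eq:moments}
\int z\,j_v=-a(|v|)v,\qquad \frac\kappa2\int z\otimes z\,j_v=\Theta(v),\qquad
\int|z|^kj_v\le C_k\la v\ra^{k+1}.
\end{equation}
Our assumptions imply that $M_k$ is continuous on $\mathcal G$ for $k\ge-1$. Hence
$M_k\approx1$ and $\kappa\approx1$.

\begin{lem}\label{lem:kernel}
{\rm(i)} The measure $j_v$ has a density. For every $A$ there are $c_A,C_A>0$
such that, for $|v|,|v'|\le A$,
$$
j_v\ge c_A\ \text{ on }B_2,\qquad \int|z|^2|j_v-j_{v'}|\,dz\le C_A|v-v'| .
$$
{\rm(ii)} We have $-\beta'(r)\approx r/\la r\ra$ for $r\ge0$, and
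$\beta'(r)=-\frac{2M_{-1}}{5\xi M_1}\,r+O(r^3)$. Moreover $\beta(0)=\delta$.
\end{lem}

\begin{proof}
(i) The one-dimensional marginal of $G$ is
$$
G_1(x)=\frac12\int_{|v_*|>|x|}\frac{G(v_*)}{|v_*|}\,dv_* .
$$
We write $z=2(-u\cdot n)_+n$ with $n\in\Sp^2$, so that $|u|\,d\sigma/4\pi$ becomes
$(-u\cdot n)_+\,dn/\pi$. Integrating in $v_*$ at fixed $n$, we find
$$
j_v(z)=\frac1{4\pi|z|}\,G_1\Big(v\cdot\frac z{|z|}+\frac{|z|}2\Big).
$$
The function $G_1$ decreases with $|x|$, and $G_1(A+1)$ is positive and continuous
on the compact set $\mathcal G$. This gives the lower bound. For $|v|\le A$, polar
coordinates give
$$
\int|z|^2|\nabla_vj_v|\,dz\le C_A\int_\R(1+|x|^3)\,|G_1'(x)|\,dx=C_A(M_{-1}+M_2),
$$
which proves the second bound.

(ii) We have $|u|u=\frac13\nabla|u|^3$. For $|v|=r$, the mean of $|v-v_*|^3$ over
$|v_*|=\rho$ is $((r+\rho)^5-|r-\rho|^5)/(10r\rho)$. Therefore
$a(r)=\int a_{|v_*|}(r)\,G(v_*)\,dv_*$, with
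$$
a_\rho(r)=\frac{4\rho}3+\frac{4r^2}{15\rho}\quad(r\le\rho),\qquad
a_\rho(r)=r+\frac{2\rho^2}{3r}-\frac{\rho^4}{15r^3}\quad(r\ge\rho).
$$
Thus $a(0)=4M_1/3$, and
$\frac8{15}\min(1,r/\rho)\le a_\rho'(r)\le\min(1,r/\rho)$. Using Jensen's
inequality for the lower bound, we deduce
$$
\frac8{15}\,\frac r{r+M_1}\le a'(r)\le\min(1,M_{-1}r).
$$
Finally,
$|a'(r)-\frac8{15}M_{-1}r|\le\int_{B_r}r|v_*|^{-1}G\,dv_*\le Cr^3$.
\end{proof}

\subsection{Splitting of the generator}
We set
$$
Y_s:=\frac{V_{sR^2/h}}R,\qquad \eps:=\frac hR,\qquad K:=\frac{R^4}h,\qquad
B(r):=\frac{R^2}h\,\beta(Rr).
$$
The process $Y$ moves along rays and makes jumps $\eps z$ with intensity
$\kappa\eps^{-2}j_{Ry}(z)\,dz$. We denote by $P_s(y)$ the law of $Y_s$ started
from $y$, and also write $P_s\phi(y)=\E_y\phi(Y_s)$. By \eqref{eq:moments}, the
generator of $Y$ splits as
\begin{gather*}
L\phi=B(|y|)\,y\cdot\nabla\phi+J\phi,\\
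J\phi(y):=\frac\kappa{\eps^2}\int
\big[\phi(y+\eps z)-\phi(y)-\eps z\cdot\nabla\phi(y)\big]\,j_{Ry}(z)\,dz .
\end{gather*}

Lemma \ref{lem:kernel} shows that $R^2\approx\delta$ in (O). So $R$ is always
bounded, while $K\to0$ in (N), $K=1$ in (C) and $K\to\infty$ in (O). The scale of
the radial fluctuations of $Y$ will be
$$
\ell:=1\ \text{ in (N) and (C)},\qquad \ell:=K^{-1/2}\ \text{ in (O)}.
$$
We have $B(0)=-1$ in (N), $B(0)\to p$ in (C) and $B(0)\approx K$ in (O). In all
cases,
\begin{equation}\label{eq:scales}
ch\le\eps\le C\sqrt h\,\ell,\qquad R\ell\to0,\qquad B(0)\le C\ell^{-2}.
\end{equation}
Integrating the bound on $\beta'$, we get
\begin{align}
B(r)&\le B(0)-cK\,\frac{r^2}{\la Rr\ra}&&\text{in all regimes},\label{eq:B1}\\
(r-1)B(r)&\le-cK(r-1)^2\,\frac{r+1}{\la Rr\ra}&&\text{in (O)}.\label{eq:B2}
\end{align}
Taylor's formula gives, for $y$ in a bounded set,
\begin{equation}\label{eq:taylor}
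J\phi(y)=\Theta(Ry):\nabla^2\phi(y)+O\big(\eps\|\nabla^3\phi\|_\infty\big).
\end{equation}

For fixed $h$, the jump rate is bounded on bounded sets. Dynkin's formula
therefore holds up to the exit time from a ball, for functions of polynomial growth
which are $C^1$ along rays. We remove this localization by Fatou's lemma without
further comment.

\subsection{Dissipativity properties}
For $k\ge2$, let $m(y)=m_k(y):=1+(|y|-1)_+^k$, so that $m\approx\la y\ra^k$. We
fix $\lambda_2>\lambda_1$ as follows: $\lambda_2=3/2$ in (N), and $\lambda_2$ is
the next distinct eigenvalue of $-L_0$ in (C) and (O).

\begin{lem}\label{lem:dissip}
For every $k\ge2$ and $h$ small enough, $Lm\le-\lambda_2m+C$. Consequently $Y$
does not explode and, for $A\ge2$,
\begin{equation}\label{eq:dissip}
P_sm\le e^{-\lambda_2s}m+C,\qquad
\PP_y\Big(\sup_{s'\le s}|Y_{s'}|\ge A\Big)\le C\,\frac{m(y)+s}{A^k}.
\end{equation}
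\end{lem}

\begin{proof}
Let $r=|y|$. Since $|\nabla^2m|\le C\la y\ra^{k-2}$ and $R^4=hK$, the bounds
\eqref{eq:moments} yield
$$
Jm\le C\la r\ra^{k-2}\la Rr\ra^3
\le C\la r\ra^{k-2}\Big(1+hK\frac{r^4}{\la Rr\ra}\Big).
$$
For $r\ge2$ we have $y\cdot\nabla m\ge c\la r\ra^k$. For small $h$, the term
containing $hK$ is then absorbed by the drift, thanks to \eqref{eq:B1} in (N) and
(C), and to \eqref{eq:B2} in (O). As $r^2/\la Rr\ra\ge cr$, we obtain
$$
Lm\le(B_0-cKr)\,y\cdot\nabla m+C\la r\ra^{k-2},\qquad r\ge2,
$$
with $B_0=-1$, $p+1$ and $0$ in (N), (C) and (O) respectively. Now
$y\cdot\nabla m\sim km$ at infinity, $k>3/2$, and $K\ge1$ in (C) and (O). Hence
$Lm\le-\lambda_2m$ outside a fixed ball. Inside this ball $Lm\le C$, because $B$
is bounded from above in (N) and (C), and $B\,y\cdot\nabla m\le0$ in (O). Dynkin's
formula gives the remaining assertions.
\end{proof}

In the ordered regime we also need to bring the process close to the sphere, even
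when it starts from the unstable point $y=0$. Let
$$
\rho(y):=|y|-1,\qquad \Sigma_A:=\{y:\ |\rho(y)|\le A\ell\}.
$$

\begin{lem}\label{lem:shell}
Assume {\rm(O)}.

{\rm(i)} There are $c,C$ such that, for every $A$ and for $h$ small enough
depending on $A$,
$$
L\rho^2\le C-cA^2\,\one_{\R^3\setminus\Sigma_A}.
$$

{\rm(ii)} If $\rho(Y_0)\to0$ in probability, then
$\sup_{s'\le s}|\rho(Y_{s'})|\to0$ in probability for every $s$.

{\rm(iii)} If $Y_0$ stays bounded, then $\rho(Y_s)\to0$ in probability for every
$s>0$.
\end{lem}

\begin{proof}
(i) We write $\rho^2=|y|^2-2|y|+1$ and $r=|y|$. We have
$J|y|^2\le C\la r\ra^3$. The integrand defining $J|y|$ is nonnegative by
convexity. For $r\le1$, Lemma \ref{lem:kernel} and the identity $\Delta|y|=2/|y|$
then give
$$
J|y|\ge\frac c{\eps^2}\int_{B_2}\big(|y+\eps z|-|y|\big)\,dz\ge\frac c{r+\eps}.
$$
This remains true at $y=0$, where the gradient terms are absent. With
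\eqref{eq:B2}, we get
$$
L\rho^2\le-cKr\rho^2+C\la r\ra^3-\frac{c\,\one_{r\le1}}{r+\eps}.
$$
For small $h$, the right-hand side is at most $-cK$ if $r\ge2$, at most
$C-cK\rho^2$ if $1/2\le r\le2$, and at most $C-c\min(\sqrt K,\eps^{-1})$ if
$r\le1/2$. This proves (i).

(ii) Away from the origin, $\nabla^2\rho^4\le12\rho^2\,\mathrm{Id}$. On
$\{|\rho|\le1/2\}$ we therefore have
$$
L\rho^4\le-cK\rho^4+C\rho^2+C\eps^2\le C(K^{-1}+\eps^2).
$$
For $\eta\le1/2$, the probability that $|\rho(Y)|$ exceeds $\eta$ before time $s$,
starting from $y$, is thus at most
$\eta^{-4}\big(\rho(y)^4+Cs(K^{-1}+\eps^2)\big)$.

(iii) By (i), for large $A$ the hitting time of $\Sigma_A$ has expectation at most
$C/A^2$. We apply (ii) from that time on, and then let $A\to\infty$.
\end{proof}

\subsection{The diffusion limit}
We use the classical criterion for diffusion approximation, in its localized form
\cite[Sections 4.8 and 7.4]{EK}. Let $Y^h$ be Markov processes with generators
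$L_h$, which stay in sets $\Omega_h$ on bounded time intervals with probability
tending to one. Let $\Phi_h$ be maps into a space $E'$, equal to $\R^d$ or
$\Sp^2$. Let $L'$ be a smooth elliptic operator generating a non-explosive
diffusion on $E'$. Suppose that $\Phi_h(Y^h_0)$ converges in law, and that for all
$\phi\in C_c^\infty(E')$ and all compact $\mathcal K\subset E'$,
$$
L_h(\phi\circ\Phi_h)-(L'\phi)\circ\Phi_h\to0\quad\text{uniformly on }
\Omega_h\cap\Phi_h^{-1}(\mathcal K).
$$
Then $\Phi_h(Y^h)$ converges in law, in the Skorokhod space, to that diffusion.

\begin{prop}\label{prop:limit}
{\rm(i)} If the law of $Y_0$ converges to a probability measure on $E$, then $Y$
converges in law to the diffusion generated by $L_0$ with this initial law.

{\rm(ii)} In {\rm(O)}, let $Z_s:=\rho(Y_{s\ell^2})/\ell$. If $Z_0$ converges in
law, then $Z$ converges in law to the Ornstein--Uhlenbeck process generated by
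$\theta'\partial_z^2-\nu z\partial_z$, where $\theta'=\lim\theta_\parallel(R)$ and
$\nu=\lim|\beta'(R)|/R$.
\end{prop}

\begin{proof}
The functions $\Theta$, $\beta$ and $\beta'$ converge locally uniformly, and $R$
converges. The limits $\theta$, $\theta'$ and $\nu$ thus exist and are positive.
For $\nu$ in the case $R\to0$, this follows from Lemma \ref{lem:kernel}, which
gives $\nu=2q$.

(i) In (N) and (C) we have $R\to0$. By Lemma \ref{lem:kernel}, $B(r)$ tends
locally uniformly to $-1$ in (N) and to $p-qr^2$ in (C). We conclude by
\eqref{eq:taylor}.

In (O), Lemma \ref{lem:shell} (ii) allows us to take
$\Omega_h=\{|\rho|\le\eta_h\}$ for some $\eta_h\to0$. We take $\Phi_h(y)=y/|y|$.
For $\phi\in C^\infty(\Sp^2)$, the function $\phi\circ\Phi_h$ is constant along
rays, so the drift term vanishes. We may smooth this function on $B_{1/2}$ at a
cost $O(\eps)$, since jumps from $\Omega_h$ into $B_{1/2}$ have rate $O(\eps)$ by
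\eqref{eq:moments}. Then \eqref{eq:taylor} gives, on $\Omega_h$,
$$
L(\phi\circ\Phi_h)(y)=\frac{\theta_\perp(R|y|)}{|y|^2}\,
(\Delta_{\Sp^2}\phi)\Big(\frac y{|y|}\Big)+O(\eps).
$$
So $Y/|Y|$ converges to the required diffusion, and $Y$ has the same limit.

(ii) We take $\Phi_h=\rho/\ell$ and $L_h=\ell^2L$. For $\phi\in C_c^\infty(\R)$,
the third derivatives of $\phi\circ\Phi_h$ are $O(\ell^{-3})$. For bounded
$z=\Phi_h(y)$, formula \eqref{eq:taylor} gives
$$
\ell^2J(\phi\circ\Phi_h)=\theta_\parallel(R|y|)\,\phi''(z)+O(\ell+\eps/\ell).
$$
The drift term is $\ell B(1+\ell z)(1+\ell z)\phi'(z)$. By the mean value theorem,
$\ell B(1+\ell z)=z\beta'(R\tilde r)/R$ with $\tilde r\to1$, and this tends to
$-\nu z$.
\end{proof}

\subsection{Regularization properties}
The next lemma uses the refined basic coupling of Luo and Wang \cite{LW}, see
\cite{LiW} for state-dependent intensities, and a concave distance as in
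\cite{Eb}.

\begin{lem}\label{lem:local}
If $y,y'$ stay bounded and $|y-y'|=o(\ell)$, then
$\sup_{s\ge\ell^2}\|P_s(y)-P_s(y')\|\to0$.
\end{lem}

\begin{proof}
Fix a large $A$. The constants may depend on $A$ until the last paragraph. By Lemma
\ref{lem:kernel}, there is $c_0>0$ such that $j_{Rx}\ge2c_0$ on $B_2$ for
$x\in B_A$.

We construct a coupling. When the two copies are at $x\ne x'$ in $B_A$, set
$$
r=|x-x'|,\quad n=\frac{x-x'}r,\quad \eta=\min\Big(1,\frac r\eps\Big)n,\quad
j=j_{Rx},\quad j'=j_{Rx'}.
$$
The pair makes the following jumps, multiplied by $\eps$, with the following
intensities in $z$, multiplied by $\kappa\eps^{-2}$:
$$
\begin{array}{ll}
(z,z+\eta)\text{ and }(z+\eta,z):&c_0\one_{B_1}\text{ each},\\
(z,z):&\min(j,j')-c_0\one_{B_1}-c_0\one_{B_1+\eta},\\
(z,0):&(j-j')_+,\\
(0,z):&(j'-j)_+.
\end{array}
$$
These intensities are nonnegative and have the right marginals. The copies move
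together once they meet, and independently if one of them leaves $B_A$ first.

Let $\ell_1=c_1\ell$, with $c_1$ to be chosen. For small $h$ we have
$\eps\le\ell_1$. Consider the increasing concave function
$$
\psi(0)=0,\qquad \psi(r)=\eps+\ell_1(1-e^{-r/\ell_1})\quad(r>0).
$$
We apply the generator of the pair to $\psi(r)$, for $0<r<\ell_1$.

The jumps of the first line change $r$ by $\pm\min(r,\eps)$, each at rate
$c\eps^{-2}$. If $r>\eps$, the second difference of $\psi$ is at most
$-e^{-2}\eps^2/\ell_1$. If $r\le\eps$, it is $\psi(2r)-2\psi(r)\le-\eps$. In both
cases these jumps contribute at most $-c/\ell_1$. The jumps of the second line do
not change $r$.

For the last two lines, we use the concavity of $\psi$ and the inequality
$|rn+\zeta|\le r+n\cdot\zeta+|\zeta|^2/(2r)$. The first order terms combine with
the motion along rays to give the total drift. These jumps and this motion thus
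contribute at most
$$
\psi'(r)\Big[n\cdot\big(B(|x|)x-B(|x'|)x'\big)+\frac\kappa{2r}\int|z|^2|j-j'|\,dz\Big]
\le\frac{C\ell_1}{\ell^2}+CR .
$$
Here we used Lemma \ref{lem:kernel}, and the fact that the Jacobian matrix of
$B(|x|)x$ is at most $B(0)\,\mathrm{Id}$ because $B$ decreases. Since
$R\ell\to0$, the sum of all contributions is at most $-c/\ell_1$ if $c_1$ and $h$
are small.

Let $T$ be the first time when $r=0$, or $r\ge\ell_1$, or one copy leaves $B_A$.
By Dynkin's formula and \eqref{eq:scales},
$$
\E\,\psi(r_T)+\frac c{\ell_1}\,\E\,T\le\eps+|y-y'|=o(\ell).
$$
Hence $\PP(r_T\ge\ell_1)\to0$ and $\PP(T>\ell^2)\to0$. By \eqref{eq:dissip}, the
probability of leaving $B_A$ before time $\ell^2\le1$ is at most $C/A^2$, with $C$
independent of $A$. We conclude by letting $h\to0$ and then $A\to\infty$.
\end{proof}

In the ordered regime $\ell\to0$, and we have to pass from this small scale to the
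scale of the sphere.

\begin{prop}\label{prop:reg}
If $y$ and $y'$ converge to the same point of $E$, then
$\|P_1(y)-P_1(y')\|\to0$.
\end{prop}

\begin{proof}
In (N) and (C) this is Lemma \ref{lem:local}. Assume (O). The dynamics commutes
with orthogonal transformations, and in particular $|Y|$ is a Markov process.

\smallskip\noindent\emph{Step 1. Equal speeds.} Suppose in addition that
$|y|=|y'|$ and $y\ne y'$. We prove that $\|P_{1/2}(y)-P_{1/2}(y')\|\to0$. After a
rotation, we may assume that $y'$ is the mirror image of $y$ in a fixed plane
$n^\perp$, that $y\cdot n>0$, and that $y$ converges to a point of
$\Sp^2\cap n^\perp$. Let $Y$ start from $y$ and let $Y'$ be its mirror image, which
is a copy of the process started from $y'$. Set $T=\inf\{s:Y_s\cdot n\le0\}$.

A Brownian motion on $\Sp^2$ started on the equator immediately enters both open
hemispheres. By Proposition \ref{prop:limit}, with probability tending to one,
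$T\le1/4$ and $|Y|\le2$ up to time $1/4$. By \eqref{eq:moments} with $k=9$, the
rate of jumps with $|z|>h^{-1/4}$ from $B_2$ is
$O(\eps^{-2}h^{9/4})=O(h^{1/4})$. The motion along rays preserves the sign of
$Y\cdot n$, so the plane is crossed by a jump. With probability tending to one, we
therefore have
$$
|Y_T-Y'_T|\le2\eps h^{-1/4}=o(\ell).
$$
The strong Markov property and Lemma \ref{lem:local} prove the claim.

\smallskip\noindent\emph{Step 2. Mixing of the speed.} Let $\bar P_s(y)$ be the
law of $|Y_s|$. We prove that $\|\bar P_s(y)-\bar P_s(y')\|\to0$ for every $s>0$.

Let $\phi_h$ be radial with $|\phi_h|\le1$, and write
$P_{\ell^2}\phi_h=u_h(\rho/\ell)$. Lemma \ref{lem:local}, applied to points on a
ray, shows that $u_h(z_h)-u_h(z_h')\to0$ whenever $z_h$ and $z'_h$ have the same
limit. By the diagonal argument of the Arzel\`a--Ascoli theorem, a subsequence of
$u_h$ converges locally uniformly to a continuous $u$ with $|u|\le1$. If
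$\rho(x)/\ell\to z$, Proposition \ref{prop:limit} (ii) then gives
$$
P_{(N+1)\ell^2}\phi_h(x)\to U_Nu(z),
$$
where $U$ is the Ornstein--Uhlenbeck semigroup. For $N\ge1$, the oscillation of
$U_Nu$ on $[-A,A]$ is at most $CAe^{-\nu N}$. Since $N$ is arbitrary, $\ell\to0$,
and total variation distances do not increase in time, we obtain for every $A$
\begin{equation}\label{eq:radial}
\sup_{x,x'\in\Sigma_A}\ \sup_{s'\ge s/2}\|\bar P_{s'}(x)-\bar P_{s'}(x')\|\to0 .
\end{equation}

Now run independent copies $Y,Y'$ from $y,y'$, and let $T'$ be the first time when
both lie in $\Sigma_A$. Lemma \ref{lem:shell} (i), applied to
$\rho(Y)^2+\rho(Y')^2$, gives $\E\,T'\le C/A^2$ for large $A$. The strong Markov
property and \eqref{eq:radial} yield
$\limsup\|\bar P_s(y)-\bar P_s(y')\|\le C/(A^2s)$, and we let $A\to\infty$.

\smallskip\noindent\emph{Step 3. Conclusion.} By Step 2, we can choose $s_h\to0$
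so slowly that $\|\bar P_{s_h}(y)-\bar P_{s_h}(y')\|\to0$. There are then random
vectors with laws $P_{s_h}(y)$ and $P_{s_h}(y')$ whose norms coincide with
probability tending to one. By Proposition \ref{prop:limit} (i), both converge in
probability to the common limit of $y$ and $y'$. We apply Step 1 to them during the
remaining time $1-s_h\ge1/2$.
\end{proof}

\section{The spectral gap}

Throughout this section, $k\ge2$ is fixed and $m=m_k$.

\subsection{Spectral gap of the limit operator}
Let $P^0_s$ be the semigroup of $L_0$, and let $\mathcal V$ be the eigenspace of
$-L_0$ for $\lambda_1$. For a function $u$ on $E$, we denote by $u_1$ its
orthogonal projection on $\mathcal V$ in $L^2(\pi)$.

\begin{lem}\label{lem:L0}
The space $\mathcal V$ is finite dimensional and its elements are $O(m)$. If
$|u|\le m$ and $s\ge1$, then
$$
|P^0_su-\pi(u)-e^{-\lambda_1s}u_1|\le Ce^{-\lambda_2s}m\quad\text{on }E .
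$$
\end{lem}

\begin{proof}
In (N), $\mathcal V$ consists of the linear functions, and $P_s^0u(y)$ is the
average of $u$ for the Gaussian with mean $x=e^{-s}y$ and covariance
$\theta(1-e^{-2s})\mathrm{Id}$. If $|x|\le1$, a Taylor expansion in the mean and
the covariance bounds the left-hand side by $C(|x|^2+e^{-2s})$. If $|x|\ge1$, each
of its three terms is $O(|x|^k)$. Both bounds are $O(e^{-2s}m)$.

In (C) and (O), $P^0_1$ is bounded from $L^2(\pi)$ to $L^\infty$. On the sphere
this is the boundedness of the heat kernel. In (C), $-L_0/\theta$ is the ground
state transform of a Schr\"odinger operator whose potential is a polynomial
comparable to $|y|^6$ at infinity. Such operators are intrinsically
ultracontractive \cite[Section 6]{DS}, which is the stated property. In both cases
the spectrum is discrete, the eigenfunctions are bounded, and the estimate follows
from the spectral theorem.
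\end{proof}

\subsection{Transfer to the Boltzmann semigroup}
Fix a unit vector $y_*$, so that $y_*\in E$ and $m(y_*)=1$. We use the seminorm
$$
[\phi]:=\sup_{y\in\R^3}\frac{|\phi(y)-\phi(y_*)|}{m(y)}.
$$
If $g$ has zero mass, then $|g(\phi)|\le[\phi]\,\|g\|_m$, and $|\phi|\le m$ implies
$[\phi]\le2$. Conversely, we may test against differences of two Dirac masses. The
norm of $P_s$ for $[\,\cdot\,]$ and the norm of its action on measures of zero
mass for $\|\cdot\|_m$ are thus equal up to a factor $2$. By \eqref{eq:dissip},
both are bounded uniformly in $s$ and $h$.

\begin{prop}\label{prop:transfer}
There are $c,C>0$ with the following property. For any Borel functions $\phi_h$
with $[\phi_h]\le1$, there exist a subsequence and a number $\alpha\in[0,C]$ such
that, for every $s\ge3$,
\begin{align*}
\limsup\,[P_s\phi_h]&\le C\alpha e^{-\lambda_1s}+Ce^{-\lambda_2s},\\
\liminf\,[P_s\phi_h]&\ge c\,\alpha e^{-\lambda_1s}-Ce^{-\lambda_2s}.
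\end{align*}
\end{prop}

\begin{proof}
We may assume $\phi_h(y_*)=0$, so that $|\phi_h|\le m$. Let $u_h=P_1\phi_h$. Then
$|u_h|\le Cm$. The bound \eqref{eq:dissip} for $m_{k+1}$ provides uniform
integrability of $m$ in all the limits below. Together with Proposition
\ref{prop:reg}, it shows that $u_h(y_h)-u_h(y_h')\to0$ whenever $y_h$ and $y'_h$
converge to the same point of $E$. By diagonal extraction on a countable dense
subset of $E$, we find a subsequence and a continuous function $u$ on $E$, with
$|u|\le Cm$, such that
\begin{equation}\label{eq:cont}
u_h(y_h)\to u(y)\qquad\text{whenever }y_h\to y\in E .
\end{equation}
We set $\alpha=\|u_1\|_{L^2(\pi)}$.

For $y\in E$, Proposition \ref{prop:limit} and \eqref{eq:cont} give
$$
P_s\phi_h(y)=\E_y\,u_h(Y_{s-1})\to P^0_{s-1}u(y).
$$
The quantity $\sup_E|u_1-u_1(y_*)|/m$ is a norm on $\mathcal V$, so it is at least
$c\alpha$. The lower bound follows from Lemma \ref{lem:L0}.

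For the upper bound, it suffices to estimate
$|P_s\phi_h(y_h)-P_s\phi_h(y_*)|/m(y_h)$ along further subsequences on which
$|y_h|\to\infty$ or $y_h\to y\in\R^3$. In the first case, the upper limit is at
most $e^{-\lambda_2s}$ by \eqref{eq:dissip}. In the second case, the laws
$P_1(y_h)$ are tight, and we may assume that they converge to a law $\chi$ with
$\chi(m)\le Cm(y)$. This law is carried by $E$; in (O) this is Lemma
\ref{lem:shell} (iii). By the Markov property, Proposition \ref{prop:limit} and
\eqref{eq:cont},
$$
P_s\phi_h(y_h)\to\chi(P^0_{s-2}u).
$$
By Lemma \ref{lem:L0}, this limit differs from $\pi(u)$ by at most
$C(\alpha e^{-\lambda_1s}+e^{-\lambda_2s})\,m(y)$. The same holds with $y_*$ in
place of $y_h$, and the upper bound follows.
\end{proof}

\subsection{Proof of Theorem \ref{th:gap}}
Let $0<\lambda<\lambda_1$. By Proposition \ref{prop:transfer}, for each $s\ge3$
the upper limit of the norm of $P_s$ for $[\,\cdot\,]$ is at most
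$Ce^{-\lambda_1s}$. We fix $s_0$ so large that
$Ce^{-\lambda_1s_0}<e^{-\lambda s_0}$ and iterate. For small $h$, this gives
$$
\forall\,s\ge0,\qquad [P_s\phi]\le Ce^{-\lambda s}[\phi].
$$
By duality, the same decay holds on measures of zero mass.

For large $t$, the map $S(t)$ is therefore a strict contraction of the complete
space of probability measures with a finite moment of order $k$. Its fixed point
$F$ is stationary, because the maps $S(t)$ commute, and \eqref{eq:gap} follows. The
solution issued from any Dirac mass converges to $F$, so $F$ is the only stationary
probability measure. In particular, it is radially symmetric and does not depend on
$k$. It has a density, since it is a limit in total variation of solutions which
have one.

We have shown that $\liminf\Lambda R^2/h\ge\lambda_1$. For the converse we use a
three-interval argument of the kind found in \cite{Si}. Let
$\lambda\in(\lambda_1,\lambda_2)$. We claim that, for $s$ large and then $h$
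small, every $\phi$ with $0<[\phi]<\infty$ satisfies
\begin{equation}\label{eq:three}
[P_s\phi]\ge e^{-\lambda s}[\phi]\quad\Longrightarrow\quad
[P_{2s}\phi]\ge e^{-\lambda s}[P_s\phi].
\end{equation}
Otherwise, we apply Proposition \ref{prop:transfer} to a sequence of
counterexamples with $[\phi_h]=1$. As $\lambda<\lambda_2$ and $s$ is large, the
hypothesis in \eqref{eq:three} forces $\alpha e^{-\lambda_1s}\ge ce^{-\lambda s}$.
The error terms are then negligible at times $s$ and $2s$, and we get
$$
\limsup\,[P_s\phi_h]\le C\alpha e^{-\lambda_1s},\qquad
\liminf\,[P_{2s}\phi_h]\ge c\,\alpha e^{-2\lambda_1s}.
$$
Since $\lambda>\lambda_1$, this is a contradiction if $s$ is large enough in terms
of $c$, $C$ and $\lambda$.

Now fix a bounded continuous $\phi$ on $\R^3$ whose restriction to $E$ has a
nonzero projection on $\mathcal V$. By Proposition \ref{prop:limit} and Lemma
\ref{lem:L0}, it satisfies the hypothesis in \eqref{eq:three} for $s$ large and
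$h$ small. By induction, $[P_{Ns}\phi]\ge e^{-\lambda Ns}[\phi]$ for every integer
$N\ge1$. Thus $\Lambda R^2/h\le\lambda$ for small $h$, which ends the proof.\qed

\section{The cooling state of the impurity}

\subsection{Proof of Theorem \ref{th:state}}
We have obtained the existence, uniqueness and symmetry of $F$ for small $h$ in
each regime. They hold for all small $h$, since a sequence of exceptions would
contain a regime.

Let $\tilde F$ be the law of $v/R$ under $F$. Integrating \eqref{eq:dissip}
against $\tilde F$ gives $\tilde F(m_k)\le C_k$ for every $k$ and small $h$. In
(O), stationarity and Lemma \ref{lem:shell} (i) also give
\begin{equation}\label{eq:tight}
\limsup\tilde F(\R^3\setminus\Sigma_A)\le C/A^2 .
\end{equation}
The laws $\tilde F$ are therefore tight, and their limit points are carried by $E$.
By Proposition \ref{prop:limit} (i), every limit point is invariant for $P^0_s$,
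hence equal to $\pi$. The moment bounds imply convergence of the moments.

In (O), \eqref{eq:tight} says that the laws of $\rho/\ell=R(|v|-R)/\sqrt h$ are
tight. By Proposition \ref{prop:limit} (ii), their only limit point is the
invariant law of the Ornstein--Uhlenbeck process, which is the centered Gaussian
with variance $\theta'/\nu$.\qed

\subsection{Proof of Theorem \ref{th:diff}}
The convergence of the stationary process follows from Theorem \ref{th:state} and
Proposition \ref{prop:limit}.

Fix a small $h$, on which the constants of this paragraph may depend, and let
$\psi_t(v)=v\cdot\E_vV_t$. Since $F$ is centered, \eqref{eq:gap} with $k=2$ gives
$|\psi_t|\le Ce^{-ct}\la v\ra^3$. Then \eqref{eq:gap} with $k=3$ gives
$$
\E[V_{t_1}\cdot V_{t_1+t_2}]=\E\,\psi_{t_2}(V_{t_1})
=F(\psi_{t_2})+O(e^{-c(t_1+t_2)}).
$$
Integrating over $t_1+t_2\le t$, we obtain $\E|X_t|^2=6Dt+O(1)$, with
$$
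D=\frac13\int_0^\infty F(\psi_t)\,dt
=\frac{R^4}{3h}\int_0^\infty\E_{\tilde F}[Y_0\cdot Y_s]\,ds .
$$

By \eqref{eq:gap} and the moment bounds on $\tilde F$, the last integrand is
bounded by $Ce^{-\lambda_1s/2}$, uniformly in $h$. It converges to
$3\pi(y_1P_s^0y_1)$. Dominated convergence yields $Dh/R^4\to D_0>0$. Finally,
$-L_0y_1=y_1$ and $\pi(y_1^2)=\theta$ in (N), while $-L_0y_1=2\theta y_1$ and
$\pi(y_1^2)=1/3$ in (O).\qed

\subsection{Proof of Corollary \ref{cor}}
(i) We have $R^2\approx\varrho$ along every regime. A sequence with $h\to0$ along
which one of the three ratios tends to $0$ or $\infty$ would contain a regime, and
this would contradict Theorem \ref{th:state}, \ref{th:gap} or \ref{th:diff}.

(ii) Here $h\le h_0$ is fixed and the constants may depend on it. The
post-collisional velocity $v'=v+h(|u|\sigma-u)$ satisfies
$$
|v'|\le\big|(1-h)v+h|v|\sigma\big|+2h|v_*| .
$$
The first term is strictly less than $|v|$ unless $|v|\sigma=v$. By homogeneity
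and Young's inequality, the mean of $|v'|^4$ over $\sigma$ is thus at most
$(1-c)|v|^4+C|v_*|^4$. The generator with background $f_t$, applied to $|v|^4$, is
then bounded by $C-c|v|^5$, and $\|g_t\|_{\la v\ra^4}$ stays bounded. The same
inequality on $v'$ gives the bilinear estimate
$$
\|Q_h(f,g)\|_{\la v\ra^2}\le C\,\|f\|_{\la v\ra^3}\,\|g\|_{\la v\ra^3}.
$$

We write $\partial_tg=\mathcal Lg+\frac\kappa hQ_h(f_t-G,g)$, where the last term
has zero mass. Signed solutions of \eqref{eq:main} with bounded first moment have
integrable gain and loss terms, so their total variation does not increase and they
are unique. Duhamel's formula therefore applies, and Theorem \ref{th:gap} gives
$$
\|g_t-F\|_{\la v\ra^2}\le Ce^{-ct}
+C\int_0^te^{-c(t-t_1)}\,\|f_{t_1}-G\|_{\la v\ra^3}\,dt_1 .
$$
By interpolation, $\|f_t-G\|_{\la v\ra^3}\to0$, and the result follows.\qed

\end{document}
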